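\documentclass{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MSC}{\noindent \textit{2020 MSC:} }

\begin{document}

\title{A short computation of the Conley index of isolated invariant continua in surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Barge's classification of the Conley indices of isolated invariant continua of continuous flows on surfaces. The original proof smooths the flow and then constructs a regular isolating block. We show that both steps can be omitted: deleting the tangency points of an arbitrary isolating block leaves a surface with boundary, possibly noncompact, from which the index can be read off. The existence of regular blocks is recovered as an application.
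\end{abstract}

\MSC{37B30, 37E35}

\section{Introduction}

This paper concerns the Conley index of an isolated invariant continuum $K$ of a continuous flow $\varphi:M\times\mathbb{R}\to M$, written $\varphi(x,t)=xt$. The phase space $M$ is a connected metrizable $2$-manifold without boundary, not necessarily compact or orientable, and $\emptyset\neq K\neq M$.

Barge \cite{Barge}, extending his work with Sanjurjo on the plane \cite{BS}, determined the index from the first Betti number of $K$, its orientability and a section of its unstable manifold. His proof has three stages. First, the flow near $K$ is transplanted to a closed surface and smoothed by Guti\'errez' theorem \cite{Gutierrez}, so that the smooth theory of Conley and Easton \cite{CE} provides a block which is a manifold. Next, this block is cut repeatedly until it has the shape of $K$, the process being controlled by Alexander duality and results from shape theory. Finally, the index of the resulting \emph{regular} block is computed. Our aim is to prove the same theorem without the first two stages. The idea is that a block can fail to be a manifold only at its tangency points, and these lie in the exit set, which is going to be collapsed anyway.

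The material is arranged in three sections. In Section~\ref{sec:1} we show that deleting the tangency points of any block leaves a surface with boundary (Proposition~\ref{surface}) and does not affect the index (Lemma~\ref{quotient}). In Section~\ref{sec:2} we deduce the classification, which is Theorem~\ref{main}. In Section~\ref{sec:3}, on which that proof does not depend, we obtain the other principal result of \cite{Barge}, the existence of regular blocks.

We begin with the dynamical notions. An \emph{attractor} is an asymptotically stable compact invariant set, and a \emph{repeller} is an attractor of the reversed flow. For a compact set $N\subset M$, with interior $\mathring N$ and frontier $\partial N$, put
\[
N^+=\{x\mid x[0,\infty)\subset N\},\qquad N^-=\{x\mid x(-\infty,0]\subset N\}.
\]
To say that $K$ is \emph{isolated} means that $K=N^+\cap N^-$ for some compact neighborhood $N$ of $K$. Such an $N$ is an \emph{isolating block} if $\partial N$ is the union of two compact sets $N^i$ and $N^o$, the entrance and exit sets, and each $x\in\partial N$ admits an $\varepsilon>0$ such that
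\begin{enumerate}
\item $x(0,\varepsilon]$ lies in $M-N$ if $x\in N^o$, and in $\mathring N$ otherwise;
\item $x[-\varepsilon,0)$ lies in $M-N$ if $x\in N^i$, and in $\mathring N$ otherwise.
\end{enumerate}
The \emph{Conley index} $h(K)$ is the pointed homotopy type of $(N/N^o,[N^o])$, where collapsing the empty set means adding an isolated base point. From Conley's theory we take only the two facts behind this definition, which hold for continuous flows in every dimension: $K$ has arbitrarily small isolating blocks, and all of them give the same index \cite{Churchill,Conley,Rybakowski}. Blocks are not assumed to be manifolds.

For a point $x$ of a block $N$ we write
\[
\tau(x)=\sup\{t\geq0\mid x[0,t]\subset N\},\qquad
\sigma(x)=\sup\{t\geq0\mid x[-t,0]\subset N\}.
\]
Thus $N^o=\{\tau=0\}$, $N^i=\{\sigma=0\}$, $N^+=\{\tau=\infty\}$ and $N^-=\{\sigma=\infty\}$. The function $\tau:N\to[0,\infty]$ is continuous. Indeed, it is upper semicontinuous as the hitting time of the open set $M-N$, and lower semicontinuous as the hitting time of the closed set $N^o$. Likewise $\sigma$ is continuous. The sum $\ell=\sigma+\tau$ is constant along trajectory segments contained in $N$. Stopping each trajectory when it reaches $N^o$ defines a continuous semiflow on $N$,
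\[
\psi_t(x)=x\min\{t,\tau(x)\},\qquad t\geq 0,
\]
which fixes $N^o$ pointwise and preserves $\ell$. We set $n^-=N^-\cap N^o$.

Let $\omega^*(X)=\bigcap_{t>0}\overline{X(-\infty,-t]}$ and $W^u(K)=\{x\mid\emptyset\neq\omega^*(x)\subset K\}$. Following \cite{BS}, a compact subset $S$ of the \emph{truncated unstable manifold} $W^u(K)-K$ is an \emph{initial section} if $\omega^*(S)\subset K$ and every $x\in W^u(K)-K$ satisfies $xt\in S$ for exactly one $t\in\mathbb{R}$. The basic example is $n^-$.

Cohomology is \v Cech cohomology with $\mathbb{Z}_2$ coefficients, and $\beta_1(X)=\dim\check H^1(X)$. We use its continuity and strong excision properties and the invariance of domain \cite{Spanier}, the triangulability of surfaces and the classification of the compact ones \cite{Moise}, and the following two standard facts.
\begin{enumerate}
\item[(T1)] A connected surface with nonempty boundary, compact or not, is homotopy equivalent to a wedge of circles, possibly infinitely many. (It is homotopy equivalent to its interior, and a connected open surface deformation retracts onto a graph \cite[Lemma~2.1]{Whitehead}.)
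\item[(T2)] If $(X,Y)$ is a CW pair with $Y\neq\emptyset$ and the inclusion $Y\hookrightarrow X$ is null-homotopic, then $X/Y$ is homotopy equivalent to the wedge of $X$ and the suspension of $Y$ \cite[Example~0.14]{Hatcher}.
\end{enumerate}
Homotopy equivalent connected CW complexes are also equivalent as pointed spaces, whatever base points are chosen, so for such spaces we may disregard base points.

\section{Isolating blocks without their tangency points}\label{sec:1}

In this section we extract from an arbitrary isolating block $N$ of $K$ a surface which carries the index. The \emph{tangency points} of $N$ are the points of $T=N^i\cap N^o$. We put
\[
F=N-T=\{\ell>0\},\qquad A=N^o-T,\qquad B=N^i-T.
\]
Then $F$ is open in $N$, contains $N^+\cup N^-$, and is the disjoint union of $\mathring N$, $A$ and $B$. The sets $A$ and $B$ are closed in $F$, and $n^-\subset A$.

The first lemma is a form of the classical fact that sections of flows on surfaces are curves, which goes back to Whitney \cite{Whitney} and H\'ajek \cite{Hajek}; see \cite{CO} for higher dimensions. We include a proof.

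\begin{lemma}\label{factor}
If $X$ is a metric space and $X\times\mathbb{R}$ is a $2$-manifold without boundary, then $X$ is a $1$-manifold without boundary.
\end{lemma}

\begin{proof}
For an arc $J\subset X$ let $J^\circ$ be $J$ minus its endpoints. By invariance of domain $J^\circ\times\mathbb{R}$ is open in $X\times\mathbb{R}$, so $J^\circ$ is open in $X$. It therefore suffices to show that each $x\in X$ is a non-endpoint of some arc.

Since $X$ is locally path connected and has no isolated points, there is an arc $J$ from $x$ to some $y\neq x$. It is not a neighborhood of $x$, for otherwise the closed half-plane $(J-\{y\})\times\mathbb{R}$ would be open in $X\times\mathbb{R}$. Hence the path component of $x$ in $X-\{y\}$ contains a point $z\notin J$, and so an arc $J'$ from $x$ to $z$. The connected set $J'-\{x\}$ has the same intersection with the closed set $J$ as with the open set $J^\circ$. This intersection omits $z$, so it is empty. Thus $J\cup J'$ is an arc from $y$ to $z$ passing through $x$.
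\end{proof}

We apply this to the collar which the flow provides at transverse boundary points (compare \cite[Proposition~7]{SGknots}).

\begin{proposition}\label{surface}
$F$ is a $2$-manifold with boundary $A\cup B$. In particular, $A$ and $B$ are unions of boundary components, each of which is a line or a circle.
\end{proposition}

\begin{proof}
The sets $A_\varepsilon=\{y\in A\mid\sigma(y)>\varepsilon\}$, $\varepsilon>0$, form an open cover of $A$. The map
\[
A_\varepsilon\times[0,\varepsilon)\longrightarrow\{x\in N\mid\tau(x)<\varepsilon<\ell(x)\},\qquad (y,t)\longmapsto y(-t),
\]
is a homeomorphism onto an open subset of $F$, with inverse $x\mapsto(x\tau(x),\tau(x))$. It carries $A_\varepsilon\times(0,\varepsilon)$ onto an open subset of $\mathring N$. By Lemma~\ref{factor}, $A_\varepsilon$ is a $1$-manifold without boundary, so the map provides half-plane charts at its points. Reversing time gives such charts along $B$, and the rest of $F$ is open in $M$.
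\end{proof}

\begin{lemma}\label{quotient}
The natural continuous bijection $j:F/A\to N/N^o$ is a pointed homotopy equivalence.
\end{lemma}

\begin{proof}
The semiflow $\psi$ preserves $F$, so it induces on both quotients a pointed homotopy from the identity to $\psi_1$. The map $r=j^{-1}\circ\psi_1:N/N^o\to F/A$ is continuous, because its composite with $N\to N/N^o$ is continuous on $F$ and constant on $\{\tau<1\}$, and these two open sets cover $N$. Both $j\circ r$ and $r\circ j$ are the maps induced by $\psi_1$.
\end{proof}

Let $F_0$ be the component of $F$ containing $K$. It is open and closed in the manifold $F$, and it contains every trajectory segment in $N$ that meets it. Hence $N_0=F_0\cup T$ is a compact neighborhood of $K$ with frontier $N_0\cap\partial N$, and it is a block with entrance set $N_0\cap N^i$ and exit set $N_0\cap N^o$. Replacing $N$ by $N_0$, \emph{we assume from now on that $F$ is connected}. The boundary of $F$ then detects attractors and repellers.

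\begin{lemma}\label{attractor}
The conditions ``$K$ is an attractor'', ``$F=N^+$'' and ``$A=\emptyset$'' are equivalent. So are the conditions ``$K$ is a repeller'', ``$F=N^-$'' and ``$B=\emptyset$''. Moreover, $A\cup B\neq\emptyset$.
\end{lemma}

\begin{proof}
We have $A\subset F-N^+$, and every point of $F-N^+$ leaves $N$ through $A$. So $A=\emptyset$ if and only if $F=N^+$. In that case the sets $Ft$, $t\geq0$, are compact positively invariant neighborhoods of $K$ which decrease to $K$, and $K$ is an attractor.

Conversely, if $K$ is an attractor, stability makes $N^+$ a neighborhood of $K$. The trajectory of any $x\in N^+$ tends to $K$, so $xt$ is interior to $N^+$ for some $t\geq0$. All $y\in N$ near $x$ satisfy $\tau(y)>t$ and $yt\in N^+$, and hence belong to $N^+$. Thus $N^+$ is open and closed in $F$, and $F=N^+$.

Reversing time gives the statement about repellers. If $A=B=\emptyset$, then $K=N^+\cap N^-=F=\mathring N$ is open and closed in $M$, contrary to $K\neq M$.
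\end{proof}

\begin{example}
For the saddle $\dot x=x$, $\dot y=-y$ and any compact set $C\subset[1,2]$, for instance a Cantor set, $N=[-1,1]^2\cup\{(c,c)\mid c\in C\}$ is an isolating block of the origin. Whatever $C$ is, $F$ is the square without its corners, $A$ consists of the two open vertical sides, and $F/A\simeq S^1$.
\end{example}

\section{The unstable manifold and the Conley index}\label{sec:2}

In this section we compute the index. Its form is dictated by the surface $F$, and the next lemma allows us to express the answer in terms of $K$ and $S$. The lemma is well known and holds in every dimension. For a) and b) see \cite{CE,Churchill} or \cite[Section~2]{SGknots}, and for c) see \cite{BS}. We give the proofs for completeness.

\begin{lemma}\label{unstable}
Every isolating block $N$ of $K$ has the following properties.
\begin{enumerate}
\item[a)] The inclusions $K\subset N^+$, $K\subset N^-$ and $N^-\cup N^o\subset N$ induce isomorphisms in cohomology.
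\item[b)] $\check H^*(N/N^o,[N^o])\cong\check H^*(N^-,n^-)$.
\item[c)] Every initial section $S$ is homeomorphic to $n^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\theta$ is a semiflow on a compact metric space $X$, each inclusion $\theta_t(X)\subset X$ is a homotopy equivalence with homotopy inverse $\theta_t$. By continuity, the inclusion $\bigcap_{t\geq0}\theta_t(X)\subset X$ induces isomorphisms in cohomology. Taking for $\theta$ the flow on $N^+$, the reversed flow on $N^-$, and $\psi$ on $N$, for which $\psi_t(N)=\{\sigma\geq t\}\cup N^o$, we obtain a). It follows that $\check H^*(N,N^o)\cong\check H^*(N^-\cup N^o,N^o)$, and strong excision gives b).

The nested compact sets $\partial N\cap\overline{S(-\infty,-t]}$ have empty intersection, so one of them is empty. After translating $S$ by the flow we may thus assume that $S(-\infty,0]$ misses $\partial N$. The negative semitrajectory of each point of $S$ is connected and accumulates on $K$, so $S\subset N^--K$. Then $x\mapsto x\tau(x)$ is a continuous map from the compact set $S$ to $n^-\subset W^u(K)-K$. It is bijective, because each trajectory in $W^u(K)-K$ meets $S$ exactly once and $n^-$ at most once. This gives c).
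\end{proof}

\begin{definition}
As in \cite{Barge}, we call $K$ \emph{orientable} if it has arbitrarily small neighborhoods which are orientable surfaces, and \emph{nonorientable} otherwise.
\end{definition}

We can now prove the classification. The capping of boundary circles and the computation of the genus follow \cite{Barge}. The count in i) amounts to the known relation $\chi(h(K))=\chi(K)-\chi(n^-)$, which is used for example in \cite{SGattr}.

\begin{theorem}[Barge \cite{Barge}]\label{main}
Let $K$ be an isolated invariant continuum of a continuous flow on a surface and $S$ an initial section of $W^u(K)-K$. Let $u$ be the number of components of $S$ and $u_c$ the number of contractible ones. Then $\beta_1(K)$ and $u$ are finite, and $h(K)$ is the pointed homotopy type of the following space.
\begin{enumerate}
\item[i)] If $K$ is neither an attractor nor a repeller, a wedge of $\beta_1(K)+u_c-1$ circles.
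\item[ii)] If $K$ is an attractor, the disjoint union of a wedge of $\beta_1(K)$ circles and the base point. In this case $u=0$.
\item[iii)] If $K$ is a repeller, the wedge of $u-1$ circles and a closed surface, which is
\begin{enumerate}
\item orientable of genus $\frac{1+\beta_1(K)-u}{2}$ if $K$ is orientable,
\item nonorientable of genus $1+\beta_1(K)-u$ if $K$ is nonorientable.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{quotient} the index is represented by $F/A$, and by Lemma~\ref{unstable}~c) we may replace $S$ by $n^-$. Since $n^-$ is a compact subset of the $1$-manifold $A$, each of its components is a point, an arc or a circle.

Suppose that $K$ is an attractor. By Lemma~\ref{attractor}, $A$ is empty, so $u=0$ and $F/A$ is $F$ together with an isolated base point. By the same lemma $F=N^+$ is a compact connected surface with nonempty boundary. It is homotopy equivalent to a finite wedge of circles, and their number is $\beta_1(K)$ by Lemma~\ref{unstable}~a). This is ii).

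In the other two cases $A\neq\emptyset$. Let $m\leq\infty$ be the number of its components. Attach a disk along each circle of $A$, and denote by $\widehat F$ and $\widehat A$ the unions of $F$ and $A$ with these disks. Then $\widehat F$ is a connected surface, and a triangulation of $F$ makes $(\widehat F,\widehat A)$ a CW pair. The $m$ components of $\widehat A$ are lines and disks, so $\widehat A\hookrightarrow\widehat F$ is null-homotopic and (T2) gives
\begin{equation}\label{wedge}
F/A=\widehat F/\widehat A\simeq\widehat F\vee\bigvee_{m-1}S^1.
\end{equation}

Suppose that $K$ is neither an attractor nor a repeller. The boundary of $\widehat F$ contains $B\neq\emptyset$, so by \eqref{wedge} and (T1) there is a homotopy equivalence from $N/N^o$ to a wedge of $k\leq\infty$ circles. Its image is compact, hence contained in a finite subwedge, and it is surjective on fundamental groups. Therefore $k$ is finite. By Lemma~\ref{unstable}~a) and b), the exact sequence of the pair $(N^-,n^-)$ reads
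\[
0\to\check H^0(K)\to\check H^0(n^-)\to\mathbb{Z}_2^k\to\check H^1(K)\to\check H^1(n^-)\to0.
\]
As $\check H^0(K)=\mathbb{Z}_2$, the space $\check H^0(n^-)$ is finite dimensional, that is, $u<\infty$. Then $\dim\check H^1(n^-)=u-u_c$, so $\beta_1(K)$ is finite as well. Exactness yields
\[
1-u+k-\beta_1(K)+(u-u_c)=0,
\]
which is i).

Suppose finally that $K$ is a repeller. By Lemma~\ref{attractor}, $F=N^-$ is compact and its boundary is $A=n^-$, which therefore consists of $m=u$ circles, with $1\leq u<\infty$. So $\widehat F$ is a closed surface. By Lemma~\ref{unstable}~a) we have $\beta_1(K)=\beta_1(F)<\infty$, and
\[
\chi(\widehat F)=\chi(F)+u=1-\beta_1(K)+u.
\]
The sets $F(-t)$, $t\geq0$, are homeomorphic to $F$ and form a basis of neighborhoods of $K$. A subsurface of an orientable surface is orientable, so $K$ is orientable if and only if $F$ is, and hence if and only if $\widehat F$ is. The genus $g$ of $\widehat F$ satisfies $\chi(\widehat F)=2-2g$ in the orientable case and $\chi(\widehat F)=2-g$ in the nonorientable one. Together with \eqref{wedge} this gives iii).
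\end{proof}

\section{An application}\label{sec:3}

In this section we reverse the order of \cite{Barge} and derive the existence of regular blocks from the finiteness of $u$. The construction replaces the successive cuts made there by a single one of the same kind. For related results in dimension three see \cite{GW,SGknots}.

\begin{definition}
An isolating block $P$ of $K$ is \emph{regular} if it is a connected surface with boundary, $P^i$ and $P^o$ are $1$-manifolds with common boundary $P^i\cap P^o$, and the inclusion $K\subset P$ is a shape equivalence.
\end{definition}

Recall that a map of compacta is a shape equivalence if it induces a bijection between the sets of homotopy classes $[\,\cdot\,,Q]$ for every polyhedron $Q$. These functors have the same continuity property as \v Cech cohomology \cite{MS}. Hence the proof of Lemma~\ref{unstable}~a) shows that the three inclusions in it are shape equivalences.

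\begin{theorem}[Barge \cite{Barge}]
Every neighborhood of $K$ contains a regular isolating block. In particular, $K$ has the shape of a wedge of $\beta_1(K)$ circles.
\end{theorem}

\begin{proof}
Take $N$ as in Section~\ref{sec:1} inside the given neighborhood. Enlarge the finitely many contractible components of $n^-$ to disjoint arcs of $A$ containing them in their interiors, and keep the circles. The result is a compact $1$-manifold $L$ which is a neighborhood of $n^-$ in $N^o$ and strongly deformation retracts onto $n^-$. Choose a continuous function $f:L\to[0,1/2]$ with $f^{-1}(1/2)=\partial L$ which vanishes on a set $O$, open in $N^o$, such that $n^-\subset O\subset L$.

Let $Z=N^+\cup N^-=\{\ell=\infty\}$. The coordinates $y=x\tau(x)$ and $s=\tau(x)/\ell(x)$ define a homeomorphism from $F-Z$ onto $(A-n^-)\times[0,1]$, with inverse $(y,s)\mapsto y(-s\sigma(y))$. Along trajectories $y$ is constant and $s$ decreases. Put
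\[
P=Z\cup\{(y,s)\mid y\in L-n^-,\ f(y)\leq s\leq1-f(y)\}.
\]
Since $y$ is continuous on all of $N-Z$, the second set is closed in $N-Z$, and so $P$ is compact. On the compact set $N^o-O$ the function $\sigma$ is finite, hence bounded by some $c>0$. As $\ell(x)=\sigma(y)$, the set $P$ contains $\{\ell>c\}$.

Thus $P$ coincides with $F$ near $Z$. Away from $Z$ it is the region between two graphs over $L-n^-$, which are crossed by the flow and meet exactly over $\partial L$. It follows that $P$ is a compact surface with boundary and an isolating block of $K$, and that
\[
P^o=n^-\cup\{s=f(y)\},\qquad P^i=(N^+\cap N^i)\cup\{s=1-f(y)\}
\]
are compact $1$-manifolds whose intersection and common boundary is $\partial L\times\{1/2\}$.

Finally, $P^-=N^-$ meets $P^o$ in $n^-$, and $x\mapsto x\tau(x)$ is a homeomorphism $P^o\to L$ fixing $n^-$. Hence $P^-\cup P^o$ deformation retracts onto $P^-$, and all the inclusions
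\[
K\subset P^-\subset P^-\cup P^o\subset P
\]
are shape equivalences. In particular $P$ is connected, and so it is regular. Its boundary is nonempty because $K\neq M$, and the last assertion follows from (T1).
\end{proof}

\end{document}
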